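# A short proof of the non-stationary almost sure invariance principle for hyperbolic systems with singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Yang and Zhang proved an almost sure invariance principle for time-dependent, unbounded, dynamically Hölder observables of two-dimensional hyperbolic maps with singularities. We give a short proof from the same dynamical input, the exponential pair correlation bound. Adding a summable independent noise supplies a filtration with good mixing. Applying Gordin's construction to the partial sum and to its square then gives two martingales. The first is embedded in Brownian motion, and the second controls the clock of the embedding. The proof uses no blocks, needs no lower bound on the variance, and works under any moment of order $p>2$.

## 1. The theorem

Let $T:\mathcal M\to\mathcal M$ be a two-dimensional hyperbolic map with singularities and let $\mu$ be its mixing SRB measure. We assume the standard hypotheses (H1)–(H5) of [CYZ, §2.1]. They are used only through the facts (D1) and (D2) stated in Section 2.

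Fix $\vartheta\in(0,1)$, and let $\mathbf s_\pm$ be the forward and backward separation times. The dynamical Hölder seminorm $|f|^+$ is the least constant such that
$$|f(x)-f(y)|\le |f|^+\,\vartheta^{\mathbf s_+(x,y)}$$
whenever $x,y$ lie on one homogeneous unstable curve. The seminorm $|f|^-$ is defined in the same way, with $\mathbf s_-$ and homogeneous stable curves.

For measurable functions $f_1,f_2,\dots:\mathcal M\to\mathbb R$, put
$$X_k=f_k\circ T^k,\qquad \sigma_n=\|X_1+\dots+X_n\|_2 .$$
We number from 1 rather than 0, which by invariance of $\mu$ does not change the law of the process. We write $a\ll b$ if $a\le Cb$ with $C$ independent of all time indices. Throughout, we assume that for some $\beta\ge0$,
$$\mathbb E f_k=0,\qquad |f_k|^++|f_k|^-\ll k^\beta. \tag{1}$$

**Theorem 1** (Chen–Yang–Zhang [CYZ, Theorem 1]). *Assume (1). Suppose that $p>4$, $\kappa_p\ge\kappa_2>1/4$, and*
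$$\sigma_n\gg n^{\kappa_2},\qquad \sup_{m\ge0}\Big\|\sum_{k=m+1}^{m+n}X_k\Big\|_p\ll n^{\kappa_p}. \tag{2}$$
*Let $\max\{\frac14,\frac1{8\kappa_2}\}<\lambda<\frac12$. Then, on an extension of the probability space, there is a standard Brownian motion $W$ such that*
$$\sum_{k=1}^nX_k-W(\sigma_n^2)=O(\sigma_n^{2\lambda})\quad\text{a.s.}$$

We prove the following stronger statement.

**Theorem 2.** *Assume (1), and suppose that $\sup_k\|f_k\|_p<\infty$ for some $p>2$. Let $\gamma>\max\{\frac14,\frac1p\}$. Then, on an extension of the probability space, there is a standard Brownian motion $W$ such that*
$$\sum_{k=1}^nX_k-W(\sigma_n^2)=O(n^{\gamma})\quad\text{a.s.}$$

*Theorem 2 implies Theorem 1.* Taking $n=1$ in (2) gives $\sup_k\|f_k\|_p<\infty$. Put $\gamma=2\lambda\kappa_2$. Then $\gamma>1/4$ and $n^\gamma\ll\sigma_n^{2\lambda}$. ∎

The same deduction covers $2<p\le4$, $\kappa_2>1/p$ and $\lambda>1/(2p\kappa_2)$. That case is announced without proof in [CYZ], where it is said to require more advanced moment inequalities.

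### Earlier work

The only proof of Theorem 1 in full generality that I know is the original one. It extends the block method of Philipp and Stout [PS] and Chernov [C], and consists of one proposition and eight lemmas. It first shows that the σ-algebras generated by the singularity curves are α-mixing. It then cuts time into growing blocks, replaces the observables by conditional expectations on each block, and approximates the block sums by a martingale. Its longest step bounds the fluctuations of the conditional variances through five separate sums of mixed moments. It concludes with the Gál–Koksma strong law and Shao's almost sure invariance principle (ASIP) for martingales [Sh].

Related theorems have different hypotheses.

- For stationary sequences, Wu [W] and Dedecker, Doukhan and Merlevède [DDM] obtain the rate $n^{1/p}$, $2<p\le4$, up to logarithms. They use martingale approximation and Skorokhod embedding.
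- Gouëzel's method [Go], applied to billiards by Stenlund [S2], gives the rate $n^{1/4+\varepsilon}$ for bounded observables. Both it and its extension in [DH] assume that the variance grows linearly.
- Hafouta [H] removes the growth condition for bounded, exponentially α-mixing sequences that satisfy an additional φ-mixing condition. His proof uses blocks and [DH].
- Haydn, Nicol, Török and Vaienti [HNTV] treat non-stationary observables of expanding and Axiom A systems by reverse martingales.

### What is new

The main contribution is the proof, which consists of one estimate and one identity.

1. **The estimate** (Lemma 1). After a noise of size $k^{-2}$ is added to $X_k$, the process mixes with respect to its own filtration. This replaces the singularity σ-algebras and the approximation of the observables.
2. **The identity** (Lemma 2). The centred quadratic variation of the approximating martingale is a second martingale plus a small explicit remainder. This is seen by conditioning the *square* of the partial sum. It replaces the mixed moment estimates and the Gál–Koksma theorem.

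There are no blocks, and no invariance principle is quoted. Theorem 2 also drops the variance assumption and includes $2<p\le4$. It does not improve the exponent $1/4$.

The ingredients have precedents. The martingale approximation is Gordin's [G]. Stenlund [S1] observed that the pair correlation bound controls functions of many times. Smoothing by independent noise is a familiar device, used in [Go] for Fourier-analytic purposes. Conditions of the type verified in Lemma 1 appear in [DDM]. Lemma 2 is related to the secondary martingale–coboundary decomposition of Korepanov, Kosloff and Melbourne [KKM], which is constructed with transfer operators.

## 2. The results we quote

### Dynamics

**(D1)** $|f\circ T^{-1}|^+\le|f|^+$ and $|f\circ T|^-\le|f|^-$.

This comes from the definitions; compare [S1, Lemma 4]. Homogeneous unstable curves are the pieces of unstable manifolds whose backward images are never cut by singularities. If $x,y$ lie on such a curve, so do $T^{-1}x,T^{-1}y$, and $\mathbf s_+(T^{-1}x,T^{-1}y)=\mathbf s_+(x,y)+1$. The stable case is symmetric.

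**(D2)** (Pair correlation bound, Chernov–Zhang [CZ].) There are $C_0>0$ and $\theta\in(0,1)$ such that, for all measurable $F,G$ with $|F|,|G|\le1$ and all $m\ge0$,
$$|\operatorname{Cov}_\mu(F,G\circ T^m)|\le C_0\,(1+|F|^++|G|^-)\,\theta^m .$$

The original proof starts from the same bound, which it quotes from [CZ] at the beginning of [CYZ, §4.1].

### Probability

**(P1)** (Skorokhod embedding [HH, Theorem A.1].) Let $(M_n)$ be a square integrable martingale with $M_0=0$ and increments $D_n$. On an extension of the probability space there are a standard Brownian motion $W$ and random times $0=\tau_0\le\tau_1\le\cdots$ such that:

- $M_n=W(\tau_n)$ for all $n$;
- $\tau_n-\sum_{k\le n}D_k^2$ is a martingale for the filtration generated by the pairs $(M_n,\tau_n)$;
- $\|\tau_n-\tau_{n-1}\|_r\le C_r\|D_n\|_{2r}^2$ for every $r\ge1$.

The theorem in [HH] constructs a copy of $(M_n)$. The transfer theorem [K, Theorem 6.10] places $W$ and $(\tau_n)$ on an extension of the given space.

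**(P2)** (Martingale strong law [HH, Theorem 2.18].) Let $(Z_n)$ be martingale differences, $1\le r\le2$, and $0<a_n\uparrow\infty$. If $\sum_n\mathbb E|Z_n/a_n|^r<\infty$, then $\sum_{k\le n}Z_k=o(a_n)$ a.s.

Theorem 1 needs only $r=2$, where (P2) is $L^2$ martingale convergence followed by Kronecker's lemma.

## 3. Proof of Theorem 2

We may assume $p<\infty$. Choose $q$ and $\varepsilon>0$ such that
$$2<q<p,\qquad q\le4,\qquad 1/q+2\varepsilon<\gamma .$$
When $p>4$, one can take $q=4$.

### Step 1. Add noise

Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]$, and independent of the point of $(\mathcal M,\mu)$. Put
$$Y_k=X_k+k^{-2}U_k,\qquad S_n=Y_1+\dots+Y_n .$$
The $Y_k$ are centred and bounded in $L^p$, and
$$\Big|S_n-\sum_{k\le n}X_k\Big|\le2. \tag{3}$$
Let $\mathbb E_n$ denote conditional expectation given $Y_1,\dots,Y_n$, with $\mathbb E_0=\mathbb E$.

**Lemma 1.** *There is $\rho\in(0,1)$ such that, for $1\le n<i\le j$,*
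$$\|\mathbb E_nY_j\|_q\ll j^\varepsilon\rho^{j-n},\qquad \|(\mathbb E_n-\mathbb E)(Y_iY_j)\|_{q/2}\ll j^\varepsilon\rho^{j-n}.$$

*Proof.* Let $\xi=\varphi(Y_1,\dots,Y_n)$ and $\eta=\psi(Y_i,\dots,Y_j)$, where $\varphi,\psi$ are Borel functions with $|\varphi|,|\psi|\le1$. Averaging $\xi$ and $\eta$ over the noise gives $\Phi(X_1,\dots,X_n)$ and $\Psi(X_i,\dots,X_j)$, with $|\Phi|,|\Psi|\le1$.

Shifting an interval of length $2k^{-2}$ by $t$ changes the average over it of a function bounded by 1 by at most $k^2|t|$. So $\Phi$ and $\Psi$ are $k^2$-Lipschitz in the variable with index $k$. By (D1) and (1), the functions
$$F=\Phi(f_1\circ T^{1-n},\dots,f_n),\qquad G=\Psi(f_i,\dots,f_j\circ T^{j-i})$$
therefore satisfy
$$|F|^++|G|^-\le\sum_{k\le j}k^2\big(|f_k|^++|f_k|^-\big)\ll j^{\beta+3}.$$

The variables $\xi$ and $\eta$ involve disjoint sets of the $U_k$. Hence $\operatorname{Cov}(\xi,\eta)=\operatorname{Cov}_\mu(F\circ T^n,G\circ T^i)$. By (D2) and the trivial bound,
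$$|\operatorname{Cov}(\xi,\eta)|\le\alpha:=\min\{1,\;Cj^{\beta+3}\theta^{i-n}\}.$$
Taking $\xi=\operatorname{sign}(\mathbb E_n\eta-\mathbb E\eta)$ gives $\|(\mathbb E_n-\mathbb E)\eta\|_1\le\alpha$. Since $|(\mathbb E_n-\mathbb E)\eta|\le2$, it follows that $\|(\mathbb E_n-\mathbb E)\eta\|_r\le2\alpha^{1/r}$ for $r\ge1$.

The usual truncation (as in [Mc]) now shows that, for any function $Z$ of $Y_i,\dots,Y_j$ and $1\le r<s<\infty$,
$$\|(\mathbb E_n-\mathbb E)Z\|_r\le4\alpha^{1/r-1/s}\|Z\|_s. \tag{4}$$
Indeed, suppose $\|Z\|_s=1$. The part $Z\mathbf 1_{|Z|\le t}$ contributes at most $2t\alpha^{1/r}$, and the part $Z\mathbf 1_{|Z|>t}$ at most $2t^{1-s/r}$. Take $t=\alpha^{-1/s}$.

Apply (4) with $(Z,r,s)=(Y_j,q,p)$, taking $i=j$, and with $(Z,r,s)=(Y_iY_j,q/2,p/2)$. Since $\alpha\le1$, in both cases we may lower the exponent of $\alpha$ to $\delta=\min\{\frac1q-\frac1p,\frac{\varepsilon}{\beta+3}\}$. With $\rho=\theta^{\delta/2}$, we obtain
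$$\|\mathbb E_nY_j\|_q\ll j^\varepsilon\rho^{2(j-n)},\qquad \|(\mathbb E_n-\mathbb E)(Y_iY_j)\|_{q/2}\ll j^\varepsilon\rho^{2(i-n)}. \tag{5}$$
This proves the first claim. Conditioning first at time $i$ also gives
$$\|(\mathbb E_n-\mathbb E)(Y_iY_j)\|_{q/2}\le2\|Y_i\|_q\,\|\mathbb E_iY_j\|_q\ll j^\varepsilon\rho^{2(j-i)},$$
by (5) if $i<j$ and trivially if $i=j$. The geometric mean of this bound and the second bound in (5) is the second claim. ∎

### Step 2. Two martingales

**Lemma 2.** *There are random variables $h_n,R_n$ with $h_0=R_0=0$ and*
$$\|h_n\|_q\ll n^\varepsilon,\qquad\|R_n\|_{q/2}\ll n^{2\varepsilon},$$
*such that both*
$$M_n=S_n+h_n\qquad\text{and}\qquad L_n=\sum_{k\le n}(D_k^2-\mathbb ED_k^2)+R_n$$
*are martingales. Here $D_k=M_k-M_{k-1}$.*

*Proof.* Define
$$h_n=\sum_{j>n}\mathbb E_nY_j,\qquad g_n=\sum_{i,j>n}(\mathbb E_n-\mathbb E)(Y_iY_j),\qquad R_n=g_n-h_n^2+\mathbb Eh_n^2 .$$
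All three vanish for $n=0$. Fewer than $2m$ pairs $i,j>n$ have $\max(i,j)=n+m$. So by Lemma 1 the two series converge absolutely in $L^q$ and $L^{q/2}$ respectively, and
$$\|h_n\|_q+\|g_n\|_{q/2}\ll\sum_{m\ge1}m\,(n+m)^\varepsilon\rho^m\ll n^\varepsilon .$$
This gives the stated bounds.

For fixed $N$, both $\mathbb E_nS_N$ and $(\mathbb E_n-\mathbb E)S_N^2$ are martingales in $n$. So are their $L^1$ limits as $N\to\infty$. The first limit is $S_n+h_n=M_n$. For the second, expand
$$S_N^2=S_n^2+2S_n(S_N-S_n)+(S_N-S_n)^2$$
and use $S_n^2+2S_nh_n=M_n^2-h_n^2$. This gives
$$\begin{aligned}\lim_{N\to\infty}(\mathbb E_n-\mathbb E)S_N^2&=S_n^2+2S_nh_n-\mathbb E(S_n^2+2S_nh_n)+g_n\\&=M_n^2-\mathbb EM_n^2+R_n .\end{aligned}$$
Subtract the martingale $M_n^2-\sum_{k\le n}D_k^2$. Since $\mathbb EM_n^2=\sum_{k\le n}\mathbb ED_k^2$, the result is $L_n$. ∎

### Step 3. Embed and compare clocks

Since $D_n=Y_n+h_n-h_{n-1}$, we have $\|D_n\|_q\ll n^\varepsilon$. Write $M_n=W(\tau_n)$ as in (P1), and let $L_n'=\tau_n-\sum_{k\le n}D_k^2$. Then
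$$\tau_n-\mathbb EM_n^2=L_n'+L_n-R_n. \tag{6}$$

Put $a_n=n^{2/q+3\varepsilon}$. Let $Z_n$ be any one of the four sequences
$$h_n^2,\qquad R_n,\qquad L_n-L_{n-1},\qquad L_n'-L_{n-1}'.$$
By Lemma 2 and (P1), $\|Z_n\|_{q/2}\ll n^{2\varepsilon}$. Hence
$$\sum_n\mathbb E|Z_n/a_n|^{q/2}\ll\sum_n n^{-1-q\varepsilon/2}<\infty .$$
For the first two sequences, this shows that $h_n^2$ and $R_n$ are $o(a_n)$ a.s. For the last two, (P2) shows that $L_n$ and $L_n'$ are $o(a_n)$ a.s.

Next, $\|M_n\|_2\ll n^{1/2+\varepsilon}$ by orthogonality of the increments. By (3), $\big|\sigma_n-\|M_n\|_2\big|\le2+\|h_n\|_2\ll n^\varepsilon$. Since $q\le4$, it follows that
$$|\sigma_n^2-\mathbb EM_n^2|\ll n^{1/2+2\varepsilon}=o(a_n).$$
Together with (6), this gives
$$\tau_n-\sigma_n^2=o(a_n)\quad\text{a.s.} \tag{7}$$

The times $\sigma_n^2$ are deterministic, so the reflection principle gives
$$\mathbb P\Big(\sup_{t\ge0,\ |t-\sigma_n^2|\le a_n}|W(t)-W(\sigma_n^2)|>n^{\varepsilon/2}\sqrt{a_n}\Big)\le4e^{-n^\varepsilon/2}.$$
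The right side is summable, and $n^{\varepsilon/2}\sqrt{a_n}=n^{1/q+2\varepsilon}\le n^\gamma$. By the Borel–Cantelli lemma and (7), $W(\tau_n)-W(\sigma_n^2)=O(n^\gamma)$ a.s. Finally, by (3) and $h_n=o(\sqrt{a_n})$,
$$\sum_{k\le n}X_k-W(\sigma_n^2)=\Big(\sum_{k\le n}X_k-S_n\Big)-h_n+\big(W(\tau_n)-W(\sigma_n^2)\big)=O(n^\gamma)\quad\text{a.s.}$$
This proves Theorem 2, and with it Theorem 1. ∎
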